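# Sources and Fixed Paths in the Linear Sigma Model at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The Higgs mechanism starts from a scalar field that has settled into one of several equivalent vacua. A path integral with a symmetric action treats all these vacua alike. How strong a source, or how large a constraint, is needed before it describes only one of them? Van Kessel [1] studied this question semiclassically in the $N=1$ and $N=2$ linear sigma models (LSM). Here we answer it on the lattice, for both models and at every coupling in the broken phase.

### 1.1 Spontaneous Symmetry Breaking

The field $\varphi_x\in\mathbb R^N$, with $N=1,2$, lives on $\mathbb Z^d$, $d\ge3$, with origin $o$. Its action is

$$S=\frac12\sum_{\langle xy\rangle}|\varphi_x-\varphi_y|^2+\sum_x\Big(\frac{\mu}{4v^2}(|\varphi_x|^2-v^2)^2-J_x\varphi^1_x\Big),\qquad \mu,v>0 .$$

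We rescale the field so that $\hbar=1$. The limit $\hbar\to0$ then becomes $v\to\infty$ at fixed $\mu$. Put $n_\alpha=(\cos\alpha,\sin\alpha)$. For $N=1$ we have $\alpha\in\{0,\pi\}$ and $n_\alpha=\pm1$, and integrals over $\alpha$ are sums.

The *canonical vacuum* $\omega$ is obtained by taking the infinite-volume limit with a uniform source $J>0$ and then letting $J\downarrow0$. Its rotation by $\alpha$ is $\omega_\alpha$. Our only assumption on the parameters is that the symmetry is broken:

$$v_*:=\omega(\varphi^1_o)>0 .$$

We write $\varphi(f)=\sum_x f_x\varphi_x$ and $G=(-\Delta)^{-1}$. The capacity of a finite set $A$ is

$$\operatorname{cap}A=\inf_g\sum_{\langle xy\rangle}(g_x-g_y)^2=\max_\rho\frac1{(\rho,G\rho)} ,$$

where $g$ is finitely supported and equal to $1$ on $A$, and $\rho$ is a probability on $A$.

### 1.2 The Path Integral

In the *path-integral approach* one integrates over the direction of the field at infinity. Take $\bar\varphi>0$, a finite domain $D$, and a set $A\subset\mathbb Z^d$, possibly empty. We fix $\varphi=\bar\varphi n_0$ on $A_D$, the set of points of $A\cap D$ with no neighbour outside $D$. Outside $D$ we put $\varphi=\bar\varphi n_\alpha$.

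Let $Z_D(\alpha)$ and $\langle\cdot\rangle^\alpha$ be the resulting partition function and expectation. The path integral is

$$\langle\cdot\rangle=\int d\alpha\,Z_D(\alpha)\langle\cdot\rangle^\alpha\Big/\int d\alpha\,Z_D(\alpha),$$

taken as $D\uparrow\mathbb Z^d$, by which we mean $\operatorname{dist}(o,D^c)\to\infty$.

Put $b_1=\tanh$ and $b_2=I_1/I_0$, with $I_k$ the modified Bessel functions. Two results of [1] are our starting point.

- A small source $J$ in a volume $\Omega$ produces, at lowest order, the field $v\,b_N(v\Omega J)$. The passage to larger sources is left open for $N=2$.
- For $N=1$, fixing the field on a whole time slice restores the canonical Green's functions at late times. The argument assumes that the fluctuations forget the constraint.

### 1.3 Literature

Hasenfratz and Leutwyler [2] computed corrections to the Bessel formula in the effective theory of Goldstone bosons. Damgaard and Fukaya [3] interpolated between small and large sources in chiral perturbation theory. These are formal expansions, without error bounds.

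For $N=1$, Gunaratnam, Panagiotis, Panis and Severo classified the translation-invariant Gibbs measures [4]. In [5] they proved that weak positive boundary values on cubes give the plus measure, and that the half-space measure with a positive boundary field is unique. This is the closest earlier work. In particular, Theorem 1 below is not new for $N=1$ on cubes, and our proof is different.

For plane rotators, Messager, Miracle-Solé and Pfister [6] and Fröhlich and Pfister [7] identified the invariant states in a field, and at all but countably many temperatures without one. Analytic continuation in a boundary field is familiar from the semi-infinite Ising model [8].

Our upper bound on the stiffness is the usual spin-wave argument; van Engelenburg and Lis [9] give a version for general graphs. Our lower bound uses an inequality that Regev and Stephens-Davidowitz [10] proved for Gaussians on lattices, and that was applied to height functions in [11]. To our knowledge Theorems 2–4 are new.

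### 1.4 Outline of this Paper

Section 2 shows that every non-zero boundary value, on domains of any shape, gives the canonical vacuum.

Section 3 treats an arbitrary finitely supported source $J\ge0$. Far from it the field is $v_*Bn_0$, where

$$\Big|B-b_N\Big(v_*\sum_xJ_x\Big)\Big|\le\frac{9\,(J,GJ)}{\big(v_*\sum_xJ_x\big)^2}.$$

The right side does not depend on the strength of the source. For a cube of side $R$ it is $O(R^{2-d})$, and for $N=2$ this order is optimal. We also obtain the interpolation between small and large sources.

Section 4 shows that fixing the paths on $A$ gives the canonical Green's functions far from $A$ *if and only if $A$ is infinite*. For $N=2$ and finite $A$, the deficit $1-B$ is of the exact order $1/\operatorname{cap}A$. For $\bar\varphi=v$, with $\hbar$ restored,

$$1-B=\frac{\hbar}{2v^2\operatorname{cap}A}\big(1+O(\sqrt\hbar)\big)\qquad\text{uniformly in }A .$$

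The standard inequalities (A1)–(A6) are collected in the appendix.

## 2 The LSM: The Canonical Approach

In this section we construct the canonical vacuum from boundary conditions.

### 2.1 Moments

Write $r_x=|\varphi_x|$, and let $\partial D$ be the outer boundary of $D$.

**Lemma 1.** *Let $0\le J_x\le\bar J$ and let $p\ge2$ be even. Let $\nu$ have finite moments and satisfy the Gibbs (DLR) equations in a set $D$, with $\|r_x\|_p$ bounded on $D\cup\partial D$. Then*

$$\sup_{D}\|r_x\|_p\le\max\Big(\sup_{\partial D}\|r_y\|_p,\;Cp^{1/4}\Big),\qquad C=C(\mu,v,\bar J).$$

*For $p=2$ and $J=0$ the second entry can be replaced by $(v^2+2/\mu)^{1/2}$.*

*Proof.* Integration by parts in $\varphi_x$ gives

$$(N+p-2)\,\nu(r_x^{p-2})=\sum_{y\sim x}\nu\big(r_x^{p-2}\varphi_x\cdot(\varphi_x-\varphi_y)\big)+\frac{\mu}{v^2}\nu(r_x^{p+2}-v^2r_x^p)-J_x\nu(r_x^{p-2}\varphi_x^1).\tag{1}$$

Suppose that $X=\sup_D\|r_x\|_p$ exceeds the boundary supremum, and choose sites with $\|r_x\|_p\to X$. By Hölder's inequality the sum over $y$ is at least $-o(1)$. Hence $\mu v^{-2}X^2(X^2-v^2)\le p+\bar JX$, which gives both claims. ∎

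Let $\mathcal G(J)$ be the set of Gibbs measures on $\mathbb Z^d$ with $\sup_x\|r_x\|_p<\infty$ for every $p$. They all satisfy $\|r_x\|_p\le Cp^{1/4}$. Taking $p$ proportional to $K^4$ gives, for large $K$,

$$\nu\big((r_x-K)_+\big)\le Ke^{-cK^4}\qquad(\nu\in\mathcal G(J)).\tag{2}$$

The finite-volume measures below have uniform moment bounds of the same kind. They are therefore tight, and their limits are determined by moments. Weak convergence implies convergence of all continuous local observables of at most exponential growth.

A *monomial* is a product of factors $\sigma_x=\varphi^1_x+i\varphi^2_x$ and $\bar\sigma_x$, where $\varphi^2=0$ if $N=1$. Write $\nu'\preceq\nu$ if $|\nu'(P)|\le\nu(P)$ for all monomials $P$.

**Lemma 2.** *If $\nu'\preceq\nu$, then $\nu'(e^{\varphi^1(j)})\le\nu(e^{\varphi^1(j)})$ for every finitely supported $j\ge0$. Equality for all such $j$ implies $\nu'=\nu$.*

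*Proof.* The exponential is a series of monomials with non-negative coefficients. Each monomial has a positive coefficient for some $j$. ∎

### 2.2 The Green's Functions

Let $\omega_{D,K}$ be the measure on $D$ with boundary value $Kn_0$.

**Theorem 1.** *For a uniform source $J\ge0$, the set $\mathcal G(J)$ has a greatest element $\omega^J$ with respect to $\preceq$. It is translation invariant and has trivial tail. For every $\bar\varphi>0$,*

$$\omega_{D,\bar\varphi}\to\omega^J\qquad\text{as }D\uparrow\mathbb Z^d,$$

*whatever the shape of $D$. If $J>0$, the same holds for $\bar\varphi=0$ and for periodic boxes. Finally, $\omega^J\to\omega^0$ as $J\downarrow0$, so $\omega^0=\omega$.*

*Proof.* **Step 1: large boundary values.** Fix $x$ and a finitely supported $j\ge0$, and use the source $J+j$. Put

$$M=M_x(j)=\sup_{\nu\in\mathcal G(J+j)}\nu(\varphi_x^1),\qquad f_D(K)=\omega_{D,K}(\varphi^1_x).$$

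Condition $\nu\in\mathcal G(J+j)$ on its values $\xi$ on $\partial D$, where $x\in D$. By (A1), replacing each $\xi_y$ by $\max(|\xi_y|,K)n_0$ can only increase the mean of $\varphi^1_x$.

The new source has the form $h+k$, where $h$ is the source of $\omega_{D,K}$ and $k\ge0$. By (2), $\nu(k_z)\le e^{-cK^4}h_z$. Averaging (A3) over $\xi$ gives, for large $K$ and every such $D$,

$$M\le(1+e^{-cK^4})f_D(K).\tag{3}$$

**Step 2: analytic continuation.** By (A4), $f_D$ is holomorphic with $\operatorname{Re}f_D\ge0$ in the half-plane $\operatorname{Re}K>-J/2d$. The values $f_D(1)$ are bounded, so the $f_D$ form a normal family.

Let $f$ be a limit as $D\uparrow\mathbb Z^d$. Limit points of $\omega_{D,K}$ lie in $\mathcal G(J+j)$, so $f(K)\le M$ for $K>0$. With (3), this gives $0\le M-f(K)\le Me^{-cK^4}$ for large $K$.

The function $q=(M-f)/(M+f+1)$ is bounded by $1$ in the half-plane. For every $a>0$, the function $e^{aK}q(K)$ is bounded on the positive real axis. Apply the Phragmén–Lindelöf theorem in the two quadrants, and then in the half-plane. We obtain $|q(K)|\le e^{-a\operatorname{Re}K}$ for $\operatorname{Re}K>0$.

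Since $a$ is arbitrary, $q\equiv0$. Thus $f_D(K)\to M$ for every $K>0$, and also for $K=0$ if $J>0$.

**Step 3: all Green's functions.** Tilting $\nu\in\mathcal G(J)$ by $e^{t\varphi^1(j)}$ gives an element of $\mathcal G(J+tj)$. Hence

$$\log\nu(e^{\varphi^1(j)})\le\int_0^1\sum_xj_xM_x(tj)\,dt .$$

By Step 2, any limit point $\nu^*$ of $\omega_{D,\bar\varphi}$ attains equality for every $j$.

Given $\nu\in\mathcal G(J)$, draw $\xi$ from $\nu$ and $\xi^*$ from $\nu^*$ independently. Average the measure on $D$ with boundary values $\max(|\xi_y|,|\xi^*_y|)n_0$. By Lemma 1 these averages have a limit point $\bar\nu\in\mathcal G(J)$, and by (A1) we have $\nu,\nu^*\preceq\bar\nu$. Lemma 2 forces $\bar\nu=\nu^*$. So $\nu^*$ is the greatest element, which is unique and therefore translation invariant.

**Step 4: the remaining claims.** Conditioning $\omega^J$ on a non-trivial tail event and on its complement would give two measures $\preceq\omega^J$ with average $\omega^J$. Both would equal $\omega^J$, which is impossible.

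By (A1), a periodic limit point dominates every $\omega_{D,0}$. For $J>0$ it therefore equals $\omega^J$. Likewise, a limit point of $\omega^J$ as $J\downarrow0$ lies in $\mathcal G(0)$ and dominates $\omega^0$, so it equals $\omega^0$. ∎

Put $v_*(J)=\omega^J(\varphi_o^1)$. By (A1) and (A3), $v_*(J)\le v_*(J')\le(J'/J)v_*(J)$ for $0<J<J'$. With Theorem 1, this makes $v_*(J)$ continuous on $[0,\infty)$.

For a unit vector $n$ and a finitely supported $f$ we also have

$$\omega(e^{n\cdot\varphi(f)})\le\exp\Big(v_*\,n\cdot n_0\sum_xf_x+\tfrac12(f,Gf)\Big).\tag{4}$$

If $\sum f_x=0$, this is the limit of (A5). In general, apply that case to $f-(\sum f_x)1_\Lambda/|\Lambda|$ and let the cube $\Lambda$ grow. The average of $\varphi$ over $\Lambda$ tends to $v_*n_0$ in probability, and Fatou's lemma gives (4).

## 3 The LSM: The Path-Integral Approach

In this section we determine the weight with which each vacuum enters the path integral.

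### 3.1 The Weight of the Minima

Consider either a finitely supported source or a finite fixed set $A$. In the first case let $F=e^{\varphi^1(J)}$. In the second, let $F$ be the conditional density of $\varphi|_A$ at $\bar\varphi n_0$, given the field outside $A$. In both cases $F$ is local, positive, continuous and of at most exponential growth, and its derivatives under rotations have at most exponential growth too.

Put $W(\alpha)=\omega_\alpha(F)$. By Theorem 1, $Z_D(\alpha)/Z_D(0)\to W(\alpha)/W(0)$, with derivatives. Off $A$, the path integral tends to $\int d\alpha\,\omega_\alpha(F\,\cdot)/\int d\alpha\,W$.

Since the tail is trivial, at large distance this becomes $\int d\alpha\,W\omega_\alpha/\int d\alpha\,W$. In particular,

$$\lim_{|x|\to\infty}\langle\varphi_x\rangle=v_*B\,n_0,\qquad B=\frac{\int d\alpha\,W(\alpha)\cos\alpha}{\int d\alpha\,W(\alpha)} .$$

Define the *stiffness*

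$$Q=\tfrac12\log\frac{W(0)}{W(\pi)}\quad(N=1),\qquad Q=-\partial_\alpha^2\log W(0)\quad(N=2).$$

Define $Q_D$ and $B_D$ from $Z_D$ in the same way.

In finite volume the total source is $an_0+bn_\alpha$ with $a,b\ge0$. Here $a$ comes from $J$ or $A_D$, and $b$ comes from the exterior of $D$. By (A1),

$$\partial_{a_x}\log\frac{Z_D(\alpha)}{Z_D(0)}=\langle\varphi^1_x\rangle^\alpha-\langle\varphi^1_x\rangle^0\le0 .$$

So $Q_D$ increases with $a$, and $Q$ increases with $J$.

**Lemma 3.** *For $N=1$ we have $B=\tanh Q$. For $N=2$ we have $W(\alpha)=w(\cos\alpha)$ with $\log w$ concave, and*

$$b_2(Q)\le B\le\frac{2Q}{2Q+1}\le b_2(Q)+\frac9{8Q^2}.\tag{5}$$

*The same statements hold for $B_D$ and $Q_D$. Moreover, for both values of $N$, any $a\ge0$ and $|\alpha|\le\pi$,*

$$0\le\langle\varphi_x^1\rangle^0-\langle\varphi_x^1\rangle^\alpha\le2|\alpha|\,\langle\varphi^1_x\rangle^0.\tag{6}$$

*Proof.* For $N=1$ everything follows from the definitions and (A1). Let $N=2$. The function $Z_D$ is entire, even and periodic, so $Z_D(\alpha)=w_D(\cos\alpha)$ with $w_D$ entire.

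After a rotation by $-\alpha/2$, the sources of (A4) are

$$h^\pm_x=a_xe^{\mp i\alpha/2}+b_xe^{\pm i\alpha/2}.$$

For $|\operatorname{Re}\alpha|<\pi$ they have positive real parts or both vanish. Thus all zeros of $w_D$ lie in $(-\infty,-1]$. The quartic potential gives $|Z(h)|\le Ce^{C|h|^{4/3}}$, so $w_D$ has order at most $2/3$. By Hadamard's theorem,

$$w_D(c)=w_D(1)\prod_k\big(1-p_k(1-c)\big),\qquad0<p_k\le\tfrac12,\qquad\sum_kp_k=Q_D .$$

So $\log w_D$ is concave on $[-1,1]$, and

$$Q_D\le(\log w_D)'(c)\le\frac{2Q_D}{1+c}.$$

The mean of $\cos\alpha$ therefore lies between its means for the weights $e^{Q_D\cos\alpha}$ and $(1+\cos\alpha)^{2Q_D}$. These are $b_2(Q_D)$ and $2Q_D/(2Q_D+1)$. Now let $D\uparrow\mathbb Z^d$. The last inequality of (5) is in (A6).

By (A4), $\operatorname{Re}\langle\varphi^1_x\rangle^\alpha$ is non-negative and harmonic in the strip $|\operatorname{Re}\alpha|<\pi/2$. The map $\tan(\alpha/2)$ takes this strip onto the unit disc, so Harnack's inequality gives the upper bound in (6) for $|\alpha|\le1$. The rest of (6) follows from (A1). ∎

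### 3.2 Sources of Arbitrary Strength

**Theorem 2.** *Let $J\ge0$ be finitely supported and non-zero. Put $\tau=v_*\sum_xJ_x$ and $\varepsilon=(J,GJ)/\tau^2$. Then*

$$|B-b_N(\tau)|\le9\varepsilon,\qquad Q\ge\min\Big(\frac\tau2,\frac1{4\varepsilon}\Big).$$

*Proof.* Put $s=(J,GJ)$. Jensen's inequality and (4) give

$$0\le\log W(\alpha)-\tau\cos\alpha\le s/2.\tag{7}$$

For $N=1$ this implies $|Q-\tau|\le s/4$. For $N=2$,

$$Q=\langle\varphi^1(J)\rangle^0-\langle\varphi^2(J)^2\rangle^0 .$$

The first term is at least $\tau$, by (A1). The second is at most $\omega(\varphi^2(J)^2)\le s$, by (A2) and (4). In both cases $Q\ge\tau-s$.

**Strong sources, $s>\tau/2$.** Scale $J$ down until $\tau=1/(2\varepsilon)$. This keeps $\varepsilon$ fixed and lowers $Q$, so $Q\ge1/(4\varepsilon)$. By Lemma 3 and (A6), both $B$ and $b_N(\tau)$ lie in $[1-4\varepsilon,1]$.

**Weak sources, $s\le\tau/2$.** Now $Q\ge\tau/2$. For $N=1$,

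$$|\tanh Q-\tanh\tau|\le\frac{s}{4\cosh^2(\tau/2)}\le\varepsilon .$$

For $N=2$ let $\delta(c)=\log w(c)-\tau c$. It is concave, takes values in $[0,s/2]$, and has $\delta'(1)=Q-\tau\ge-s$. Hence $\delta'\ge-s$ everywhere, and the chord from $c$ to $1$ has slope at most $s/4$. In particular,

$$|\delta(1)-\delta(c)|\le s(1-c).$$

Let $E_\lambda$ be the average over $\alpha$ with weight $e^{\tau c+\lambda\delta(c)}$, where $c=\cos\alpha$ and $0\le\lambda\le1$. The exponent has slope at least $\tau/2$ in $c$. Comparing with the weight $e^{\tau c/2}$ and using (A6), we get $E_\lambda(1-c)^2\le9/\tau^2$. Therefore

$$\Big|\frac d{d\lambda}E_\lambda c\Big|=\big|\operatorname{Cov}_\lambda\big(1-c,\;\delta(1)-\delta(c)\big)\big|\le s\,E_\lambda(1-c)^2\le9\varepsilon .$$

Since $E_0c=b_2(\tau)$ and $E_1c=B$, the theorem follows. ∎

For $N=2$ the order of the error is optimal. Take a fixed $J>0$ on a cube of side $R$, so that $\varepsilon\asymp R^{2-d}$. Inequality (11) below gives $Q\le CR^{d-2}$, and then (5) gives $1-B\ge cR^{2-d}$. On the other hand, $1-b_2(\tau)=O(R^{-d})$.

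### 3.3 The Effective Potential

Let the source equal $J$ on a cube $\Lambda$ of volume $\Omega$ and vanish elsewhere. Put $\Phi_\Lambda(J)=\Omega^{-1}\sum_{x\in\Lambda}\langle\varphi^1_x\rangle$. Its inverse is the derivative of the effective potential for the mean field in $\Lambda$.

**Corollary.** *For every $J_0>0$,*

$$\sup_{0\le J\le J_0}\big|\Phi_\Lambda(J)-v_*(J)\,b_N(v_*\Omega J)\big|\to0\qquad(\Omega\to\infty).$$

*Proof.* Here $\varepsilon$ does not depend on $J$ and tends to zero. Fix a large $\tau_0$.

The function $\log\int W\,d\alpha$ is even and convex in $\tau$, with derivative $\Phi_\Lambda/v_*$. By (7) it converges to $\log\int e^{\tau\cos\alpha}d\alpha$. The derivatives therefore converge uniformly for $0\le\tau\le\tau_0$, where also $v_*(J)\to v_*$.

For $\tau\ge\tau_0$ and large $\Omega$, Theorem 2 gives $Q\ge\tau_0/2$. So the mean of $1-\cos\alpha$ is at most $2/\tau_0$. By (6), $\Phi_\Lambda$ is then within $O(\tau_0^{-1/2})$ of $\Phi^0_\Lambda$, its value at $\alpha=0$. Also $b_N(\tau)=1-O(1/\tau_0)$.

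By (A1), $\Phi^0_\Lambda$ increases with $J$ and lies between $v_*$ and $v_*(J)$. It is also at least the corresponding mean in $\omega_{\Lambda,0}$. Theorem 1 gives $\Phi_\Lambda^0(J)\to v_*(J)$, and the convergence is uniform because the limit is continuous. Now let $\tau_0\to\infty$. ∎

## 4 The LSM: Fixing the Paths

In this section we put $J=0$ and fix the field on a set $A$.

### 4.1 Finite Sets

**Theorem 3.** *Let $A$ be finite and non-empty, and put $\kappa=\omega(\max(r_o,\bar\varphi))/\bar\varphi$. For $N=1,2$,*

$$Q\ge\frac{v_*^2}{\kappa}\operatorname{cap}A .$$

*For $N=2$ we also have $Q\le\max(\bar\varphi^2,\,v^2+2/\mu)\operatorname{cap}A$. If in addition $\bar\varphi=v$, then as $v\to\infty$*

$$Q=v^2\operatorname{cap}A\,\big(1+O(1/v)\big)\qquad\text{uniformly in }A.$$

Together with (5), this gives the statements about $1-B$ in Section 1.4.

The idea of the lower bound is that the field on $A$ carries information about the direction at infinity, and that this information cannot exceed the stiffness. We need one lemma.

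**Lemma 4.** *Let $N=2$. Fix the lengths of the boundary values of a finite domain, and let $Z(\vartheta)$ be the partition function as a function of their angles. Then*

$$Z(\vartheta)^2Z(\eta)^2\le Z(0)^2Z(\vartheta+\eta)Z(\vartheta-\eta).$$

*Proof.* We combine Ginibre's duplication [12] with the Cauchy–Schwarz argument of [10]. In $Z(\beta-\gamma)Z(\beta+\gamma)$, write the angles of the two copies as $\beta_x\mp\gamma_x$ at interior sites too. The variables $\beta_x$ and $\gamma_x$ may be integrated independently over the circle. A bond contributes to the exponent

$$(r_xr_y+r_x'r_y')\cos\nabla\beta\cos\nabla\gamma+(r_xr_y-r_x'r_y')\sin\nabla\beta\sin\nabla\gamma .$$

Expand the exponential. The radial factors are polynomials in the $r_x\pm r_x'$ with non-negative coefficients. Their integrals are non-negative, because odd powers of $r_x-r'_x$ contribute zero. Thus

$$Z(\beta-\gamma)Z(\beta+\gamma)=\sum_kc_kF_k(\beta)F_k(\gamma),\qquad c_k\ge0,\quad F_k\text{ real}.$$

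Apply the Cauchy–Schwarz inequality with $\beta=(\vartheta+\eta)/2$ and $\gamma=(\vartheta-\eta)/2$. ∎

*Proof of Theorem 3.* In Steps 1 and 2 the set $A$ may be infinite. Let $E$ be the expectation in $\omega_{D,\bar\varphi}$, where nothing inside $D$ is fixed, and let $\xi=\varphi|_{A_D}$.

If the boundary is rotated by $\alpha$, the density of $\xi$ is $p_\alpha(\xi)=k(\xi)Z(\xi,\alpha)$. Here $Z(\xi,\alpha)$ is the partition function on $D\setminus A_D$, and $k$ does not depend on $\alpha$. Let $Q_D[r]$ be the stiffness when the fixed values are $r_yn_0$, $y\in A_D$.

**Step 1: removing the random lengths.** These values induce the source $a_x=\sum_{y\in A_D,\,y\sim x}r_y$. We have $Q_D[r]=\sum_xa_xu_a(x)$, where

$$u_a(x)=\tfrac12\int_0^1\big(\langle\varphi_x\rangle_{ta+b}-\langle\varphi_x\rangle_{ta-b}\big)\,dt\qquad(N=1),$$

$$u_a(x)=\sum_zT_{a+b}(x,z)\,b_z\qquad(N=2).$$

The second formula follows from $Q_D[r]=\langle\varphi^1(a)\rangle-\langle\varphi^2(a)^2\rangle$ and the Ward identity in (A3).

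By (A2), $u_a$ is non-negative and decreases with $a$. Replace $r_y$ by $\max(r_y,\bar\varphi)$, which increases $Q_D[r]$. Then bound $u_a$ by its value at $r\equiv\bar\varphi$ and average over $r=|\xi|$. This gives

$$E\,Q_D[|\xi|]\le\kappa_DQ_D,\qquad\kappa_D=\max_{y\in A_D}\frac{E\max(r_y,\bar\varphi)}{\bar\varphi}.\tag{8}$$

**Step 2: the information bound.** Let $\rho$ be a finitely supported probability on $A$, and take $D$ large.

For $N=2$, use Lemma 4 with $\vartheta$ equal to the angles of $\xi$ on $A_D$ and zero on $\partial D$. Take $\eta=\alpha$ on $\partial D$ and zero on $A_D$. Expansion to second order in $\alpha$ gives

$$-\partial_\alpha^2\log Z(\xi,\alpha)\big|_{\alpha=0}\le Q_D[|\xi|].$$

The mean of the left side is the Fisher information of the family $p_\alpha$. Under $p_\alpha$ the statistic $\varphi^2(\rho)$ has mean $\sin\alpha\,E\varphi^1(\rho)$. The Cramér–Rao inequality therefore yields

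$$E\,Q_D[|\xi|]\ge\frac{\big(E\varphi^1(\rho)\big)^2}{E\big(\varphi^2(\rho)^2\big)}.\tag{9}$$

By Theorem 1 and (4), the limit of the right side is at least $v_*^2/(\rho,G\rho)$.

For $N=1$, the FKG inequality shows that $Z(\xi,0)/Z(\xi,\pi)$ increases with each $\xi_y$. Hence $\log(p_0/p_\pi)\le2Q_D[|\xi|]$. The variational formula for relative entropy then gives, for any $t$,

$$2E\,Q_D[|\xi|]\ge t\,E\varphi(\rho)-\log Ee^{-t\varphi(\rho)} .$$

By Theorem 1 and (4), the limit of the right side is at least $2tv_*-\frac12t^2(\rho,G\rho)$. We choose $t=2v_*/(\rho,G\rho)$.

For both values of $N$ we conclude from (8) that

$$\liminf_{D\uparrow\mathbb Z^d}\kappa_DQ_D\ge v_*^2\operatorname{cap}A'\qquad\text{for every finite }A'\subset A.\tag{10}$$

If $A$ is finite, then $\kappa_D\to\kappa$, and the lower bound follows.

**Step 3: the upper bound for $N=2$.** Let $g$ be supported in $D$ and equal to $1$ on $A$. Substitute $\sigma_x\to e^{i\alpha(1-g_x)}\sigma_x$ in $Z_D(\alpha)$. Jensen's inequality and reflection symmetry give

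$$\log\frac{Z_D(\alpha)}{Z_D(0)}\ge-\sum_{\langle xy\rangle}\langle\varphi_x\cdot\varphi_y\rangle^0\big(1-\cos\alpha(g_x-g_y)\big).$$

Letting $\alpha\to0$, we obtain

$$Q_D\le\sum_{\langle xy\rangle}\langle\varphi_x\cdot\varphi_y\rangle^0\,(g_x-g_y)^2.\tag{11}$$

This also holds with a source, if $g=1$ on its support. Lemma 1 bounds the coefficients, and minimizing over $g$ gives the upper bound.

**Step 4: the semiclassical limit.** Write $\varphi_o=v_*n_0+\eta$ and $m=\omega(r_o^2)$. By (4), the moments of $\eta$ are bounded independently of $v$. Thus

$$m=v_*^2+O(1),\qquad\omega(r_o^4)\le m^2+C(m+1).$$

By translation invariance, (1) with $p=2$ reads

$$2=\tfrac12\sum_{y\sim o}\omega(|\varphi_o-\varphi_y|^2)+\frac\mu{v^2}\,\omega(r_o^4)-\mu m .$$

The first term on the right is at most $4dm$, which forces $m\ge1/(4d)$ for large $v$. By (4) that term is also at most $2$, so

$$v^2m\le\omega(r_o^4)\le m^2+C(m+1).$$

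Hence $m\ge v^2-O(1)$, while Lemma 1 gives $m\le v^2+2/\mu$. Therefore $v_*=v+O(1/v)$, and for $\bar\varphi=v$ we get $\kappa=1+O(1/v)$. The upper and lower bounds on $Q$ now agree up to a factor $1+O(1/v)$. ∎

### 4.2 The Green's Functions

**Theorem 4.** *Let $N=1,2$ and $\bar\varphi>0$. Let $\nu$ be any limit point of the path integral with the paths fixed on $A$.*

1. *If $A$ is infinite, then for every polynomial $P$ in the field, the $\nu$-expectation of its translate by $x$ tends to $\omega(P)$ as $\operatorname{dist}(x,A)\to\infty$. The convergence is uniform in $A$ and $\nu$.*
2. *If $A$ is finite, then $\nu(\varphi_x)\to v_*Bn_0$ with $B<1$. Already the one-point function differs from the canonical one.*

*Proof.* The second statement follows from Section 3.1, since $W>0$.

Let $A$ be infinite. It contains finite subsets of arbitrarily large capacity: take $k$ widely separated points and $\rho$ uniform on them, so that $(\rho,G\rho)=G(o,o)/k+o(1)$. By Lemma 1, $\kappa_D$ is bounded. Hence (10) gives $Q_D\to\infty$. By Lemma 3, the direction $\alpha$ tends to zero in probability.

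Along a subsequence, $\langle\cdot\rangle^0$ converges to a measure $\nu^0$, and $\nu\preceq\nu^0$ by (A1). Let $j\ge0$ be finitely supported off $A$. Integrating (6) along the additional source $tj$, $0\le t\le1$, gives

$$\log\langle e^{\varphi^1(j)}\rangle^\alpha\ge(1-2|\alpha|)\log\langle e^{\varphi^1(j)}\rangle^0 .$$

So $\nu$ and $\nu^0$ have the same generating function, and $\nu=\nu^0$ by Lemma 2.

Finally, $\langle\cdot\rangle^0=\omega_{D\setminus A_D,\bar\varphi}$. For large $D$, this domain contains the open ball of radius $\operatorname{dist}(x,A)$ around $x$. Theorem 1 holds for domains of every shape, which completes the proof. ∎

## 5 Conclusions

The lowest-order formula of [1] survives all quantum corrections once $v$ is replaced by $v_*$. It gives the far field of a source of any shape and strength, with an error bounded by the Coulomb energy of the normalized source. The constant $9$ depends neither on the couplings nor on the dimension.

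To recover the canonical Green's functions one need not fix the paths on a time slice. A single world line suffices, and so does any infinite set, however sparse. No finite set suffices, and for $N=2$ the remaining deficit is measured by its capacity.

We have not constructed a continuum limit, nor proved that for $N=2$ periodic boundary conditions without a source give the same average over vacua. Liu [13] recently proved the Lee–Yang theorem for rotors with any number of components. Our restriction to $N\le2$ comes from (A1), (A2) and Lemma 4.

## Appendix: Standard Inequalities

Every finite-volume measure above has density

$$Z(h)^{-1}\exp\Big(\sum_{\langle xy\rangle}\varphi_x\cdot\varphi_y+\sum_xh_x\cdot\varphi_x-\sum_xU(|\varphi_x|)\Big),$$

with $U$ an even quartic polynomial. Fixed values of the field contribute to the source $h$ at their neighbours. We call $h$ *aligned* if each $h_x$ is a non-negative multiple of $n_0$, and we then identify $h_x$ with that number. A semicolon denotes a covariance.

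**(A1) Comparison [6, 12].** If $h$ is aligned and $|h'_x|\le h_x$, then $|\langle P\rangle_{h'}|\le\langle P\rangle_h$ for every monomial $P$. Also, $\langle P\rangle_h$ increases when bonds are added. Variable lengths are handled by the radial expansion used in Lemma 4.

**(A2) Opposite components [14, 15].** Let $N=2$ and $h^1,h^2\ge0$. For every product $F$ of variables $\varphi^2_x$,

$$\langle F\rangle\ge0,\qquad\langle\varphi^1_z;F\rangle\le0 .$$

Indeed, given the absolute values, the signs form two independent Ising ferromagnets, and the law of $(|\varphi^1|,-|\varphi^2|)$ satisfies the FKG lattice condition.

The same argument applies to the sum and difference of two copies of the $N=1$ model. Thus, for $N=1$ and $a,b\ge0$, the quantity $\langle\varphi_x\rangle_{a+b}-\langle\varphi_x\rangle_{a-b}$ is non-negative and decreases with $a$. For $N=1$ we also use the FKG inequality: $\langle\varphi_x\rangle_h$ increases with $h$ for all real $h$.

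**(A3) Response to a source.** For aligned $h$, put $T_h(x,y)=\langle\varphi_x;\varphi_y\rangle_h$ if $N=1$, and $T_h(x,y)=\langle\varphi^2_x\varphi^2_y\rangle_h$ if $N=2$.

By (A2), $T_h$ is non-negative and decreases with $h$. For $N=2$, applying (A2) in axes rotated by $\pi/4$ gives $\langle\varphi_x^1;\varphi^1_y\rangle_h\le T_h(x,y)$. Hence, for $k\ge0$,

$$\langle\varphi^1_x\rangle_{h+k}\le\langle\varphi^1_x\rangle_h+\sum_yT_h(x,y)k_y,\qquad\sum_yT_h(x,y)h_y\le\langle\varphi^1_x\rangle_h .$$

For $N=2$ the second relation is an equality, the Ward identity of rotations. For $N=1$ it follows from the monotonicity of $T_{th}$ in $t$.

**(A4) The Lee–Yang theorem [16–18].** Put $h^\pm=h^1\pm ih^2$ for $N=2$, and $h^\pm=h$ for $N=1$. The function $Z$ has no zeros in the region where all $\operatorname{Re}h^\pm_x>0$. It is a locally uniform limit of polynomials with no zeros there, so $\operatorname{Re}\langle\varphi^1_x\rangle_h\ge0$ in that region. By Hurwitz's theorem, both statements persist if $h_x=0$ at some sites.

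**(A5) Gaussian domination [19].** Consider a periodic box of even side with a uniform source, and let $G_L$ be its inverse Laplacian. For a unit vector $n$ and $\sum f_x=0$,

$$\langle e^{n\cdot\varphi(f)}\rangle\le e^{(f,G_Lf)/2}.$$

**(A6) Bessel functions [20].** Amos's bound is $b_2(t)\ge t/\big(\tfrac12+\sqrt{t^2+9/4}\big)$. It implies $b_2(t)\ge t/\big(t+\tfrac12+\tfrac9{8t}\big)$, and hence

$$1-b_2(t)\le\frac1t,\qquad\frac{2t}{2t+1}-b_2(t)\le\frac9{8t^2}.$$

For the weight $e^{t\cos\alpha}$, the mean of $(1-\cos\alpha)^2$ is $2-(2+1/t)b_2(t)\le9/(4t^2)$. The bound $1-b_1(t)\le1/t$ is elementary.
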